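# Quantum Prudent Contracts with Fixed-Size Witnesses

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum payment scheme moves money and enforces simple contracts over classical channels, without a ledger. In Sattath's construction, the witness for a payment contains the whole history of the funds. It grows with every transfer and exposes the previous owners. We construct a scheme in which a payment is certified by a classical string of fixed length, however often the funds have been transferred, split or merged. Given the receiving account, the amount and a time stamp, this string statistically hides the history. The scheme supports multi-signatures, permanent accounts, secure exchange and covenants.

We assume uncloneable signatures, together with sub-exponentially secure indistinguishability obfuscation (iO) and learning with errors (LWE). The last two already imply one-shot signatures. We use no oracle and no knowledge assumption. The main new ingredient is a proof that value is conserved in a transaction graph that the reduction never sees.

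## 1 Introduction

> *Transferred cash grows in size.*
> Title of a paper by Chaum and Pedersen [CP92].

Classical off-line cash has to remember its owners, so that a double spender can be identified afterwards. Quantum cash prevents double spending, so it has no evident reason to remember anything. Yet when it is sent over classical channels, the standard constructions attach a growing record to it. This work removes the record.

**Quantum payment schemes.** An uncloneable signature has a quantum key that can sign only one message. Examples are tokenized signatures [BS16], their semi-quantum variant [Shm22], and one-shot signatures [AGKZ20]. Amos et al. [AGKZ20] turned these keys into money by letting each owner sign the key of the next. Sattath [Sat22] extended this idea to payment schemes with balances and *prudent contracts*, and proved their unforgeability. One-shot signatures were later constructed in the plain model by Shmueli and Zhandry [SZ25]; see also Huang [Hua26].

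In [Sat22], a payment witness contains the payer's entire witness, and a balance of $v$ needs $v$ such witnesses. Witness size, untraceability and covenants are listed there as directions for improvement. We address all three.

**Our result.** Money in our scheme consists of *certified notes*. A note has an account, a value below $2^\lambda$, and an integer *stamp* that increases along every chain of payments. A verifier rejects stamps above a *horizon* $T$, such as the current time. Setup does not depend on $T$.

**Theorem 1.** *Assume post-quantum sub-exponentially secure iO and LWE, and an unforgeable uncloneable signature scheme. There is a quantum payment scheme with the following properties.*

1. ***Fixed size.*** *The length of a certified note and the time to verify it are fixed polynomials in $\lambda$, independent of its value and history. Notes can be split and merged in any pattern, and any balance can be consolidated into one note.*
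2. ***Unforgeability.*** *The scheme is unforgeable for every polynomial horizon and polynomial money supply. If the signature scheme is sub-exponentially secure, it is unforgeable for $T=2^\lambda-1$ and top-ups of any size below $2^\lambda$.*
3. ***History hiding.*** *A note created by an honest payment is statistically close to a distribution that depends only on the bank's keys and on the note's account, value and stamp.*

With the one-shot signatures of [SZ25, Hua26], iO and LWE are the only assumptions, and all communication is classical. To our knowledge, this is the first payment scheme that achieves item 1 under falsifiable assumptions.

**Related work.** Genovese [Gen26] splits signature-capable banknotes using Merkle sum trees, and proves conservation for explicit provenance graphs, whose certificates grow with depth. He also proposes replacing a history by a succinct proof, and asks whether a Chaum–Pedersen bound applies to quantum money. Theorem 1 rules out such a bound for computationally secure schemes, under its assumptions.

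Liu, Raizes, Roberts and Shmueli [LRRS26] construct stateful programs that can be transferred classically, relative to a classical oracle. Çakan, Goyal and Yamakawa [CGY24] construct anonymous public-key quantum money, in which the quantum banknote itself changes hands.

**A warm-up: one coin.** Our construction is an obfuscated clerk. It checks a transaction and certifies the outputs, attaching pseudorandom strings to them. In the proof, these strings become ciphertexts.

Suppose there is a single indivisible coin, so that every history is a path. Let each note carry encryptions of steps $k-1$ and $k$ of its path, for a hidden $k$. If two unspent notes exist, their paths start together and end apart. For some $k$ they separate exactly at step $k$ with noticeable probability. There the reduction decrypts two signatures under one key.

**Splitting and merging.** With merges there are no paths, and inflation is a statement about a sum over the whole graph. We restore the paths as follows. Number the units of currency in order of issue, and let each transaction give its lowest-numbered units to its first output.

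A note cannot list its units. It can, however, carry an encryption of the number $c_s$ of its units whose serial number is at most $s$. The point is that $c_s$ can be updated without knowing anything else about the units. It adds up under a merge, and under a split the first output, of value $v$, receives $\min(c_s,v)$.

Suppose that $n$ units were issued and the adversary shows notes worth more than $n$. The sum of $c_s$ over these notes is $0$ at $s=0$ and exceeds $n$ at $s=n$. So it jumps by two somewhere. This locates a duplicated unit, whose two paths we then trace.

**Techniques that we borrow.** Lemma 8 follows the iO-based proofs for trapdoor languages of Datta et al. [DJJ+25] and of Brakerski, Farber Brodsky, Paneth and Solomon [BFPS26], which build on [SW14]. Lemma 7 adapts the level-by-level hybrid of Canetti et al. [CLTV15]. We prove both in the quantitative, post-quantum form that we need. Moving two hidden indices in alternation is familiar from somewhere-extractable proofs [HW15, CJJ21, PP22]. Following units by their order resembles colored coins [Ros12] and Bitcoin ordinals. Merkle trees were used for splitting quantum money in [CS20, Gen26]. Our contribution is the conservation argument of Section 5.1 and the scheme designed around it.

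**Organization.** Sections 2 and 3 contain preliminaries and definitions. Section 4 gives the scheme and Section 5 proves Theorem 1. Section 6 presents contracts, and Section 7 discusses limitations. Appendix A proves the two lemmas about obfuscation.

## 2 Notations and preliminaries

Adversaries are non-uniform quantum circuits, possibly with quantum advice, and their queries to the bank are classical. Inequalities are claimed for sufficiently large $\lambda$.

**Definition 2 (Uncloneable signature [Sat22]).** $\mathsf{Setup}$ outputs master keys $(\mathsf{mpk},\mathsf{msk})$. $\mathsf{Gen}$ produces a classical key $\mathsf{pk}$ and a quantum signing key. Depending on the variant, it is run by the holder of $\mathsf{msk}$, is a protocol with that holder, or needs only $\mathsf{mpk}$. Signatures are classical and verification is deterministic.

*Correctness:* except with negligible probability, an honest key can sign any message, even one chosen after $\mathsf{pk}$.

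*Unforgeability:* a polynomial-size adversary with $\mathsf{mpk}$ and access to $\mathsf{Gen}$ has negligible probability of outputting valid signatures on two different messages under one $\mathsf{pk}$.

A primitive is *sub-exponentially secure* if, for some $\gamma>0$, circuits of size $2^{\kappa^\gamma}$ have advantage at most $2^{-\kappa^\gamma}$ at security parameter $\kappa$. For signatures we require the same bound on the correctness error. For any polynomial $E(\lambda)$, a polynomial choice of $\kappa$ then gives *security level $E$*, meaning advantage at most $2^{-E}$ against size $2^E$.

An indistinguishability obfuscator preserves the function of a circuit exactly, and makes equivalent circuits of equal size indistinguishable. A puncturable pseudorandom function (PRF) $F$ has, for every point $z$, a punctured key that evaluates $F_K$ elsewhere while leaving $F_K(z)$ pseudorandom.

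Our LWE assumption is sub-exponential security in dimension $d$, with modulus at most $2^{d^\gamma}$, polynomially bounded noise and polynomially many samples. By standard constructions, it gives sub-exponentially secure pseudorandom generators, puncturable PRFs and collision-resistant hash functions. It also gives the following encryption scheme.

**Lemma 3 (Regev encryption [Reg05]).** *There is a polynomial $d$ such that, for all polynomials $b$ and $E$, there is a public-key encryption scheme for $b$-bit messages with these properties.*

1. *Decryption is defined on all strings and is perfectly correct.*
2. *Ciphertexts have $b(d+1)\lambda$ bits, regardless of $E$.*
3. *Polynomial-size circuits distinguish the public key from uniform with advantage at most $2^{-7\lambda}$.*
4. *For a uniform public key and any message, the ciphertext is $2^{-E}$-close to uniform, jointly with the key.*

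*Proof.* Take $q=2^\lambda$, $d^\gamma\ge7\lambda$ and $M=(d+1)\lambda+4E+2b$. The public key is a matrix $A\in\mathbb Z_q^{(d+1)\times M}$ whose columns are LWE samples. Encrypt a bit $\beta$ as $Ar+(0,\dots,0,\beta q/2)$ for a fresh $r\in\{0,1\}^M$. The accumulated noise is polynomial, hence below $q/4$. Item 3 is the LWE assumption. Item 4 is the leftover hash lemma, since $r\mapsto Ar$ is a universal hash on $\{0,1\}^M$ when $A$ is uniform. ∎

## 3 Definitions of a quantum payment scheme

We use the syntax of [Sat22].

- $\mathsf{Setup}$ creates the bank's keys $(\mathsf{bpk},\mathsf{bsk})$.
- $\mathsf{CreateSimpleAccount}$ creates a classical account and its quantum key.
- $\mathsf{TopUp}$ lets the bank credit an account.
- $\mathsf{SimplePay}$ uses the quantum key to distribute an account's balance, one unit to each entry of a list of accounts.
- $\mathsf{Balance}$ computes an account's balance from the classical witnesses produced by top-ups and payments.

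Completeness requires that appending a new payment witness raises the receiver's balance by the amount paid. We allow a negligible failure probability.

We extend the syntax in two ways. Payments and top-ups may carry any amount below $2^\lambda$, and $\mathsf{Balance}$ has a horizon $T<2^\lambda$. Completeness is required for stamps up to $T$. Users with clocks can stamp a payment with the current time. Without clocks, the stamp can count the depth of the history.

**Definition 4 (Unforgeability [Sat22]).** A challenger runs $\mathsf{Setup}$, creates as many target accounts as the adversary requests, and keeps their quantum keys. The adversary receives $\mathsf{bpk}$ and the target accounts, and has access to $\mathsf{TopUp}$ and $\mathsf{CreateSimpleAccount}$. It outputs a witness for each target account. It wins if their balances sum to more than the total $n$ of its top-ups. The scheme is unforgeable if every polynomial-size adversary wins with negligible probability.

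### 3.1 Why existing techniques are not enough

It does not suffice to prove succinctly that a valid history exists. Typically every message has a valid signature under every key, so this statement is true even of counterfeit money. The reduction has to *find* a double signature.

Recursive proofs of knowledge [Val08, BCCT13] extract the whole history, but rely on knowledge assumptions or idealized models. The systems of [PP22, DJJ+25, BFPS26] use falsifiable assumptions, but do not extract a whole history. We must therefore deduce a global conservation law from a few local observations.

## 4 The main quantum payment scheme

**Notes and transactions.** Fix a polynomial $\ell$, large enough to describe a simple account. A *note* is a tuple $x=(t,\mathsf{acc},v,u)$. It consists of a stamp $0\le t<2^\lambda$, an $\ell$-bit account, a value $1\le v<2^\lambda$ and a *label* $u$. We write $t(x)$ and $v(x)$ for its stamp and value.

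A *certified note* is $(x,w,\pi)$, where $w$ is a *seal* and $\pi$ is a *certificate*. The label and the seal each have two halves, numbered $0$ and $1$. We call these four halves *slots*.

A *transaction* $\tau$ lists one or two input notes, one or two outputs $(\mathsf{acc}_j,v_j)$, a stamp $t(\tau)$ and a salt $\rho$. It is *well formed* if its inputs are distinct, their stamps are below $t(\tau)$, and the input and output values have the same sum.

A transaction contains the labels of its inputs but not their seals. This distinction matters in the proof. Labels will determine where each unit goes, so the signatures must fix them. Seals will record the signatures, so they cannot be signed themselves.

**Accounts.** An account consists of:

- public keys $\mathsf{pk}_1,\dots,\mathsf{pk}_r$;
- an intersecting family $\mathcal Q$ of subsets of $[r]$, given as a list or as a threshold above $r/2$;
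- a *covenant* $C$, which is a program run for a fixed polynomial number of steps.

A simple account has one key and a covenant that always accepts.

The owners use their keys once, to sign a *mandate* $(h,f)$. Here $h$ is the root of a Merkle tree with one leaf for every possible note. Each leaf is either blank or holds a transaction. If only polynomially many leaves are filled, the root and the paths can be computed efficiently. The field $f$ is a forwarding account or $\bot$. Let $\mathsf{fwd}(x,f)$ be the transaction that pays all of $x$ to $f$, with stamp $t(x)+1$ and zero salt.

*Evidence* $e$ consists of a mandate, signatures, a Merkle path and a string $\mathsf{aux}$ of bounded length. We set $\mathsf{Auth}(x,\tau,e)=1$ if the account of $x$ has the format above and:

1. the mandate is signed by all keys in some set of $\mathcal Q$;
2. the path opens leaf $x$ to $\tau$, or opens it to a blank and $\tau=\mathsf{fwd}(x,f)$;
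3. $C(x,\tau,\mathsf{aux})=1$.

**The clerk.** Let $G$ be a length-doubling pseudorandom generator. The program $P$ contains $\mathsf{Auth}$, a PRF key $K$, and a PRF key $K_\alpha$ for each slot $\alpha$. It has two modes.

> $\mathsf{Check}(y,\pi)$, where $y=(x,w)$: accept iff $G(\pi)=G(F_K(y))$.
>
> $\mathsf{Transact}\big(\tau,(w_i,\pi_i,e_i)_i,\rho'\big)$:
> 1. Reject unless $\tau$ is well formed and each input $x_i$ satisfies $\mathsf{Check}((x_i,w_i),\pi_i)$ and $\mathsf{Auth}(x_i,\tau,e_i)$.
> 2. For each output $j$, fill each slot $\alpha$ with $F_{K_\alpha}(z)$. The *argument* $z$ is $(\tau,j)$ for a label slot, and $(\tau,j,(w_i,e_i)_i,\rho')$ for a seal slot. Call the resulting label and seal $u'_j$ and $w'_j$.
> 3. For each $j$, return $x'_j=(t(\tau),\mathsf{acc}_j,v_j,u'_j)$, $w'_j$ and $\pi'_j=F_K(x'_j,w'_j)$.

Let $\mathsf{Fresh}(t,\mathsf{acc},v)$ choose a uniform label and seal, and certify the resulting note with $K$. The payment scheme is as follows.

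> $\mathsf{Setup}$: sample $(\mathsf{mpk},\mathsf{msk})$, a hash key and the PRF keys. Publish $\mathsf{mpk}$, the hash key and an obfuscation of $P$. Set $\mathsf{bsk}=(\mathsf{msk},K)$.
>
> $\mathsf{CreateSimpleAccount}$: run $\mathsf{Gen}$ and form a simple account.
>
> $\mathsf{TopUp}(\mathsf{acc},v)$: output $\mathsf{Fresh}(0,\mathsf{acc},v)$.
>
> $\mathsf{Pay}$: choose transactions with independent uniform salts $\rho$, place each in the leaves of its inputs, and sign the mandate. Run $\mathsf{Transact}$ on each transaction with a fresh uniform $\rho'$. Give each receiver its certified notes.
>
> $\mathsf{Balance}$: given a list of certified notes, output $0$ unless the notes are distinct, belong to the account, have stamps at most $T$ and pass $\mathsf{Check}$. Otherwise output the sum of their values.

$\mathsf{SimplePay}$ is the special case of $\mathsf{Pay}$ in which every note has value one and is sent to its own destination.

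**Parameters.** We fix the lengths in the following order.

1. A label slot is as long as an encryption of $\lambda$ bits under Lemma 3, and $|\rho|=2|u|+3\lambda$. This fixes $|x|$, $|\tau|$ and $|e|$.
2. A seal slot is as long as an encryption of a *dossier*, an object of $O(|\tau|+|e|)$ bits defined in Section 5.1. We set $|\rho'|=2|w|+3\lambda$.
3. Let $D\ge10\lambda$ bound $|y|$ and the length of every slot argument. Put $E=4D$.
4. The obfuscator, the PRFs and $G$ have security level $E$, and $|\pi|\ge E$. The hash has security level $5\lambda$. We pad $P$ to the size of the largest program in the proof.

These choices are not circular, because ciphertext lengths do not depend on $E$ and certificates are never PRF arguments. All lengths are fixed polynomials in $\lambda$.

## 5 Security of the scheme

### 5.1 Conservation of value

We first prove a statement that holds for every circuit $\mathsf{Auth}$ within the chosen size bound.

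**Definition 5.** An *experiment* $X$ is a polynomial-size interactive quantum algorithm. It sends $\mathsf{Auth}$ to the bank, receives the obfuscated program, and requests top-ups of total value $n$. It then lists certified notes $(x_i,w_i,\pi_i)$ and Boolean circuits $\Phi_i$, called *fences*. It is *$(N,T)$-bounded* if, in every execution, $n\le N$ and the listed stamps are at most $T$.

The experiment *overdraws* if all listed notes pass $\mathsf{Check}$, $\Phi_i(x_j)=1$ exactly when $i=j$, and $\sum_i v(x_i)>n$. We denote this event by $W$.

An *exhibit* is one of the following.

- An *equivocation*: a note $x$, transactions $\tau\ne\tau'$ and evidence $e,e'$ with $\mathsf{Auth}(x,\tau,e)=\mathsf{Auth}(x,\tau',e')=1$.
- An *escape*: an index $i$, a well-formed $\tau$, an input $x$ of $\tau$, evidence $e$ and a note $x'$, such that $\mathsf{Auth}(x,\tau,e)=1$, $\Phi_i(x)=1$ and $\Phi_i(x')=0$. The stamp, account and value of $x'$ must be those of an output of $\tau$.

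An experiment may contain honest users and their secrets as well as the adversary. When $\Phi_i$ is the indicator of $x_i$, an escape contains an authorization to spend $x_i$.

**Theorem 6.** *Let $1\le N\le2^{2\lambda}$ and $1\le T<2^\lambda$. There are classical polynomial-time banks $\mathsf{Bank}_{s,k}$, for $s\in[N]$ and $k\in[T]$, such that every $(N,T)$-bounded experiment $X$ satisfies*

$$\Pr[W]\le\sum_{s=1}^N\sum_{k=1}^T q_{s,k}+2^{-\lambda}.$$

*Here $\Pr[W]$ refers to the real bank, and $q_{s,k}$ is the probability that $\mathsf{Bank}_{s,k}$ outputs an exhibit after interacting with $X$.*

*Proof.* Put $\delta=2^{-5\lambda}$. We begin with two tools, proved in Appendix A.

In the real scheme all slots are *off*. To switch a slot *on*, the bank samples two more PRF keys $K',K''$. It generates an encryption key pair for each stamp $t$ using coins $F_{K'}(t)$. On argument $z$, the program fills the slot with an encryption of a value given by a *rule*, under the key for $t(\tau)$ and with coins $F_{K''}(z)$.

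The rule is a polynomial-size circuit in $z$. It may decrypt the same slot in the inputs, whose stamps are smaller. A rule for a seal slot may also use the keys of the label slots. In a top-up, the bank fills the slot with a fresh encryption, under the key for stamp $0$, of a value that it computes. A *game* is a run of $X$ with some slots on.

**Lemma 7 (Hidden slots).** *Suppose two games differ only in whether one slot is on, and no other slot's rule uses that slot's keys. Then a polynomial-size test that does not use those keys distinguishes the games with advantage at most $\delta$.*

Let $I$ be a polynomial-size predicate on pairs $y=(x,w)$. It may depend on all keys except $K$. Call it *inductive* if, whenever a transaction is well formed and authorized and its inputs satisfy $I$, the outputs computed by the program also satisfy $I$.

**Lemma 8 (Invariants).** *Let $I$ be inductive in a game. The probability that all top-ups satisfy $I$, yet $X$ lists a note that passes $\mathsf{Check}$ and violates $I$, is at most $2^{-D}\delta$.*

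**The counting rule.** For $0\le s\le N$, the rule with *threshold* $s$ is placed in label slot $s\bmod2$. Write $c_s(x)$ for the decryption of that slot.

- A top-up of value $v$, after earlier top-ups of total $a$, stores $\min(v,\max(0,s-a))$.
- In a transaction, let $c$ be the sum of $c_s$ over the inputs. The first output stores $c'=\min(c,v_1)$. The second, if present, stores $\min(c-c',v_2)$.

Let $\Gamma_s$ be the game in which only threshold $s$ is on. Let $\Gamma_{s-1,s}$ have thresholds $s-1$ and $s$ on. In the latter game, put

$$\mu(x)=c_s(x)-c_{s-1}(x).$$

We think of $\mu(x)$ as the number of copies of unit $s$ in $x$. Define the event

$$B_s:\qquad W\ \text{ and }\ \sum_i\mu(x_i)\ge1+\mathbf 1[s\le n].$$

**Lemma 9 (Some unit is in excess).** $\Pr[W]\le\sum_{s=1}^N\Pr_{\Gamma_{s-1,s}}[B_s]+(2N+3)\delta$.

**Lemma 10 (An excess unit can be traced).** *There are banks $\mathsf{Bank}_{s,k}$ such that* $\Pr_{\Gamma_{s-1,s}}[B_s]\le\sum_{k=1}^Tq_{s,k}+(3T+6)\delta$.

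Combining the two lemmas gives the theorem, since the total error is at most $14NT\delta\le2^{-\lambda}$. It remains to prove them.

*Proof of Lemma 9.* Let $V_s$ be the event that $W$ holds and $\sum_ic_s(x_i)>\min(s,n)$. Put $g_s=\Pr_{\Gamma_s}[V_s]$.

The predicate $c_0(x)=0$ is inductive and holds for all top-ups. So $g_0\le\delta$ by Lemma 8. The same is true of the predicate $c_N(x)=v(x)$, because $n\le N$. If all listed notes satisfy it, then $W$ implies $V_N$. Lemmas 7 and 8 therefore give $g_N\ge\Pr[W]-2\delta$.

The event $V_s$ uses the keys of only one label slot. Switching on the other slot, once in $\Gamma_s$ and once in $\Gamma_{s-1}$, gives

$$g_s-g_{s-1}\le\Pr_{\Gamma_{s-1,s}}[V_s\wedge\neg V_{s-1}]+2\delta.$$

On $V_s\wedge\neg V_{s-1}$ we have

$$\sum_i\mu(x_i)\ge\min(s,n)+1-\min(s-1,n)=1+\mathbf 1[s\le n],$$

so $B_s$ holds. Summing over $s$ proves the lemma. ∎

*Proof of Lemma 10.* Fix $s$. Thresholds $s-1$ and $s$ stay on throughout this proof. Consider the condition

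$$c_{s-1}(x)\le c_s(x)\le v(x).\tag{1}$$

It holds for top-ups. It is inductive, because $c\mapsto\min(c,v_1)$ and $c\mapsto c-\min(c,v_1)$ are both non-decreasing. If the inputs satisfy (1), then no count is truncated at the second output. Hence the inputs and outputs have the same sum of $\mu$.

The labels of the outputs depend only on $\tau$ and the label keys. So we may define $\mathsf{next}(\tau)$ as the first output note of $\tau$ with $\mu\ge1$, if there is one. In particular, $\mathsf{next}(\tau)$ does not depend on the evidence or on any seal.

**Clips.** Let $0\le k\le T$. A *$k$-clip* is a tuple $(L,\mathsf{end},\mathsf{pos},\mathsf{move})$. It is meant to describe a path of $L$ transfers that ends at the note $\mathsf{end}$. The note $\mathsf{pos}$ is the position after $\min(k,L)$ transfers, and $\mathsf{move}$ records the $k$-th transfer. Formally, we use only two operations.

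- *Starting* at $x$ gives $(0,x,x,\bot)$.
- *Extending* by $(\tau,e)$ to $x'$ increases $L$ by one and sets $\mathsf{end}=x'$. If the new $L$ is at most $k$, it also sets $\mathsf{pos}=x'$. If the new $L$ equals $k$, it also sets $\mathsf{move}=(\tau,e)$.

**Dossiers.** A *$k$-dossier* is *empty*, a *single* $k$-clip, or a *clash*. A clash consists of two $k$-clips, a transaction and two pieces of evidence.

The rule with *index* $k$ stores a $k$-dossier in seal slot $k\bmod2$. A top-up $x$ stores the clip starting at $x$ if $\mu(x)=1$, and the empty dossier otherwise. A transaction $\tau$ applies the first case that fits.

1. If some input holds a clash, all outputs receive the first such clash.
2. If two inputs hold single clips, all outputs receive the clash made of these clips, $\tau$, $e_1$ and $e_2$.
3. If exactly one input $x_i$ holds a single clip, the output $\mathsf{next}(\tau)$ receives its extension by $(\tau,e_i)$. Any other output receives the empty dossier.
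4. Otherwise, all outputs receive the empty dossier.

Malformed data may be handled arbitrarily. Let $\Delta_k$ be the game with index $k$ on, and let $\Delta_{k-1,k}$ have indices $k-1$ and $k$ on. The bank in $\Delta_{k-1,k}$ is $\mathsf{Bank}_{s,k}$.

**The invariant.** Fix $1\le k\le T$, and let $x^*$ be a note or $\bot$. Take a $(k-1)$-clip and a $k$-clip, with positions $p$ and $p'$. They are *linked* if:

- (a) they have the same $L$ and $\mathsf{end}$, and $L\le t(\mathsf{end})$;
- (b) $p=\mathsf{end}$ if $L<k$, and $p'=\mathsf{end}$ if $L\le k$;
- (c) if $L\ge k$, the $k$-clip has a move $(\tau,e)$ such that $\tau$ is well formed, $p$ is an input of $\tau$, $\mathsf{Auth}(p,\tau,e)=1$, $p'=\mathsf{next}(\tau)$ and $t(\tau)\le t(\mathsf{end})$;
- (d) $p=x^*$ if $k=1$.

Two clips starting at $x^*$ are linked. Suppose linked clips are extended to $\mathsf{next}(\tau)$ by a well-formed transaction $\tau$ that has $\mathsf{end}$ as an authorized input. Then they remain linked. Indeed, (a) holds because stamps increase, and (d) holds because a $0$-clip never changes its position. For (b) and (c), there are three cases.

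- If the new length is below $k$, both positions move to the new end.
- If it equals $k$, then $p$ stays at the old end, while the $k$-clip records this transfer and moves to the new end.
- If it exceeds $k$, the positions and the move are unchanged.

Define $I_{x^*}(x,w)$ to hold if (1) holds and the two dossiers in $w$ satisfy one of the following.

- Both are empty, and $\mu(x)=0$.
- They are linked single clips ending at $x$, and $\mu(x)=1$.
- Both are clashes with the same $(\tau,e_1,e_2)$. The transaction $\tau$ is well formed and $t(\tau)\le t(x)$. For $i=1,2$, the $i$-th clips are linked and end at the $i$-th input of $\tau$, and $e_i$ authorizes $\tau$ for that input.

When $x^*=\bot$, only the first option is allowed.

This predicate is inductive. If the inputs satisfy it, the two slots fall into the same case of the rule. Cases 1 and 2 give the third option. In case 3 the inputs have total $\mu$ equal to one, so exactly one output has $\mu=1$, and its extended clips are linked. In case 4 the total is zero.

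If $s\le n$, exactly one top-up has $\mu=1$; let $x^*$ be that note. Otherwise let $x^*=\bot$. With this choice, all top-ups satisfy $I_{x^*}$. The choice depends on the execution, so we apply Lemma 8 to each of the at most $2^D$ possible values and take a union bound. Except with probability $\delta$, every accepted listed note satisfies $I_{x^*}$ for the actual $x^*$. Call such an execution *regular*.

**Selecting two paths.** From the $k$-dossiers of the listed notes, select two clips as follows.

- If there is a clash, take the two clips of the first clash.
- Otherwise, take the first two single clips, if they exist.

Name them $A$ and $A'$ so that $L_A\le L_{A'}$, breaking ties by order. In the first case, let $\Phi$ be the indicator of $\mathsf{end}_A$. In the second, let $\Phi$ be the fence of the listed note that holds $A$. Write $a_k$ and $a'_k$ for the two positions. Say that the paths are *consistent at $k$* if

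$$a_k=a'_k\ \text{ when }k\le L_A,\qquad\qquad\Phi(a'_k)=1\ \text{ when }k>L_A.$$

Let $H_k$ be the event that $B_s$ holds, the selection exists, and the paths are consistent at $k$. Of the two seal slots, this event uses only the one with index $k$.

Consider a regular execution of $\Delta_{k-1,k}$ in which $B_s$ holds. We must have $s\le n$, since otherwise $x^*=\bot$ and every listed note has $\mu=0$. Thus $\sum_i\mu(x_i)\ge2$, and there is a clash or there are two single clips. Both seal slots lead to the same selection, by the invariant. In both cases of the selection,

$$\Phi(\mathsf{end}_A)=1,\qquad\Phi(\mathsf{end}_{A'})=0,\qquad L_A\le L_{A'}\le T.$$

We make three observations about such executions.

*(i) If $k=1$, then $H_0$ holds.* Both positions equal $x^*$, by (d).

*(ii) If $k=T$, then $H_T$ fails.* By (b), $a_T=\mathsf{end}_A$ and $a'_T=\mathsf{end}_{A'}$. These differ, and $\Phi(a'_T)=0$.

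*(iii) If $H_{k-1}$ holds and $H_k$ fails, the bank can decrypt an exhibit.*

Suppose first that $k\le L_A$. Then $a_{k-1}=a'_{k-1}$ and $a_k\ne a'_k$. By (c), the two clips contain authorized transactions $\tau,\tau'$ that spend the same note, with $\mathsf{next}(\tau)\ne\mathsf{next}(\tau')$. Hence $\tau\ne\tau'$, which is an equivocation.

Suppose next that $k>L_A$. Then $\Phi(a'_{k-1})=1$. For $k-1>L_A$ this is the definition of consistency. For $k-1=L_A$ it follows from $a'_{k-1}=a_{k-1}=\mathsf{end}_A$. Since $\Phi(a'_k)=0$, the two positions of $A'$ differ, so $L_{A'}\ge k$ by (b). By (c), the clip contains an authorized transaction $\tau'$ leading from $a'_{k-1}$ to $a'_k$.

If the clips came from two listed notes, this is an escape. If they came from a clash with transaction $\tau$, then $a'_{k-1}=\mathsf{end}_A$, and this note authorizes both $\tau$ and $\tau'$. Moreover,

$$t(\tau')\le t(\mathsf{end}_{A'})<t(\tau).$$

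So $\tau'\ne\tau$, and we again have an equivocation.

To finish, put $h_k=\Pr_{\Delta_k}[H_k]$. Each switch of a seal slot costs $\delta$ by Lemma 7, and irregular executions have probability at most $\delta$. The three observations give

$$h_0\ge\Pr_{\Gamma_{s-1,s}}[B_s]-4\delta,\qquad h_T\le2\delta,\qquad h_{k-1}-h_k\le q_{s,k}+3\delta.$$

Summing over $k$ proves Lemma 10. ∎

This completes the proof of Theorem 6. ∎

### 5.2 Unforgeability and completeness

**Lemma 11.** *For the circuit $\mathsf{Auth}$ of Section 4, an equivocation yields either a hash collision or signatures on two different messages under one key.*

*Proof.* If the two mandates differ, take a key in the intersection of the two signing sets. If they are equal, the two paths open the same leaf under the same root. The mandate and the content of that leaf determine the transaction. So the two contents differ, which gives a collision. ∎

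*Proof of Theorem 1, item 2.* Let $X$ run the challenger and the adversary of Definition 4, leaving the obfuscated program and the top-ups to the bank. It lists the notes counted by $\mathsf{Balance}$, each with its own indicator as a fence.

The target accounts are distinct except with negligible probability, since two honest signing keys for one public key would give a forgery. When they are distinct, so are the listed notes, and a win is an overdraft.

A reduction runs $X$ with $\mathsf{Bank}_{s,k}$, taking either the hash key or $\mathsf{mpk}$ and the $\mathsf{Gen}$ oracle from its own challenger. An equivocation is handled by Lemma 11. An escape contains a signature on a mandate under a target key. That key is unused, so the reduction signs a different message with it and obtains a forgery.

Let $\varepsilon$ bound the sum of the forging probability, the collision probability and the correctness errors of the target keys. The reductions have a common polynomial size, so one such bound serves all $s$ and $k$. By Theorem 6, the adversary wins with probability at most

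$$NT\varepsilon+\mathsf{negl}(\lambda).$$

This is negligible when $N$ and $T$ are polynomial. In the sub-exponential case, use signatures with security level $5\lambda$. Polynomially many top-ups have total value at most $N=2^{2\lambda}$, and $NT\varepsilon\le\mathsf{poly}(\lambda)\,2^{-2\lambda}$. ∎

For completeness of the scheme, honest evidence is accepted by the correctness of the signatures, and all outputs of $\mathsf{Transact}$ pass $\mathsf{Check}$. We also need different payments to produce different notes. Top-ups have uniform labels, and only top-ups have stamp $0$. The next lemma covers transactions, even malicious ones.

**Lemma 12.** *An experiment finds accepted calls to $\mathsf{Transact}$ in which two pairs $(\tau,j)\ne(\tau',j')$ give the same note with probability at most $D\delta$.*

*Proof.* Fix $i\le D$. Switch on a label slot with the rule that stores the $i$-th bit of $(\tau,j)$, and stores $0$ in top-ups. Equal notes have the same stamp and label, so they decrypt to the same bit. A collision between pairs that differ in bit $i$ is therefore impossible in this game. By Lemma 7 it has probability at most $\delta$ in the real game. Sum over $i$. ∎

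To consolidate $r$ notes, merge them in pairs into a fresh account, transferring any unpaired note as it is, and repeat. After $\lceil\log_2r\rceil$ rounds one note remains, provided the total is below $2^\lambda$. Together with the parameter choices, this proves item 1 of Theorem 1.

### 5.3 History hiding

The following statement is item 3 of Theorem 1.

**Theorem 13.** *With probability at least $1-2^{-\lambda}$ over $\mathsf{Setup}$, the following holds. Fix any accepted input notes, outputs $(\mathsf{acc}_j,v_j)$ and stamp $t$ that form a well-formed transaction. Choose $\rho$ uniformly, obtain accepted evidence in any way, and then choose $\rho'$ uniformly. The outputs of $\mathsf{Transact}$ are within statistical distance $2^{1-\lambda}$ of independent samples from $\mathsf{Fresh}(t,\mathsf{acc}_j,v_j)$.*

*Proof.* First replace the four slot PRFs by random functions. Fix everything in $\tau$ except $\rho$. The output labels have $M\le2|u|$ bits in total, and are independent and uniform for different salts. There are at least $2^{M+3\lambda}$ salts.

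By Hoeffding's inequality, the fraction of salts that lead into a given subset of $\{0,1\}^M$ exceeds its density by more than $2^{-\lambda}$ with probability at most $\exp(-2^{M+\lambda+1})$. Take a union bound over the $2^{2^M}$ subsets and the at most $2^D$ choices of the fixed data. Except with probability $2^{-2\lambda}$, the labels are $2^{-\lambda}$-close to uniform for every such choice. The same argument applies to the seals as functions of $\rho'$.

Both properties can be tested from the truth tables by a circuit of size $2^{2D}\mathsf{poly}(\lambda)$, which is well below $2^E$. A hybrid over the points of the domain shows that each PRF truth table is indistinguishable from random by this test, up to $2^{D-E}$. So both properties hold for the real keys with the stated probability.

Now the labels are close to uniform. Conditioned on $\tau$ and the evidence, so are the seals. The certificates are the same function of these as in $\mathsf{Fresh}$. ∎

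The bound holds for fixed keys and inputs. It therefore applies to a receiver who colludes with the bank and all earlier owners, as long as the payer keeps its salts and evidence private.

## 6 Applications

In this section $N$ and $T$ are polynomial. Theorem 6 and Lemma 11 reduce the security of a contract to one local question: can anyone authorize an escape? If not, the listed notes are together worth at most the amount issued, except with negligible probability.

**Permanent accounts.** The owner includes a forwarding account $f$ in her mandate. A note that arrives after her key is gone has a blank leaf. She moves it to $f$ using the old signature and the path to that leaf.

**Backup and multiple signatures.** An account may use any intersecting family that fits in its description, such as two out of three. Suppose every set in the family contains an unused honest key. An escape from the indicator of one of its notes would contain a signature under such a key. Hence the note's value cannot also appear in the unspent accounts of other honest users.

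**Secure exchange.** We adapt the protocol of [Sat22], with one instance of the scheme for each currency. Alice pays into an account with Bob's key, whose covenant requires $\mathsf{aux}$ to be a preimage of her random challenge under a one-way function. Bob checks the note and pays Alice, who then reveals the preimage. An escape from this note contains both Bob's signature and a preimage. So Alice cannot take the value back, and Bob cannot pass it on before she reveals the preimage. As in [Sat22], a cheater can still lock the other party's funds.

**Restricted accounts and covenants.** A covenant can read its own description from $x$, so it can impose itself on later owners, as in [MES16]. Let $C$ accept only transactions in which every output account either carries $C$ or belongs to a fixed list of simple accounts. Let $\Phi$ accept the notes at accounts of either kind.

A note that carries $C$ admits no escape from $\Phi$. An escape from an account on the list requires its owner's signature. Suppose these owners have not signed, and a note of value $v$ has been placed under $C$. Then unspent honest accounts outside $\Phi$ can receive at most $n-v$ in total. The restriction follows the money through any number of transfers, although no verifier sees them.

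## 7 Discussion

The construction has several limitations.

1. **The horizon.** The reduction loses a factor of $NT$. With polynomially secure signatures, verifiers must therefore enforce a polynomial horizon, which may grow with time. A receiver should refuse a stamp that leaves no room for further payments.
2. **Trusted setup.** The key $K$ can mint money. We therefore do not obtain the bank-free upgrade of Bitcoin proposed in [Sat22]. Payments and verification also run an obfuscated program, so the scheme is far from practical.
3. **Bounded contracts.** Account descriptions have a length fixed at setup. Mandates and covenants replace the output scripts of [Sat22]. We do not reproduce its dividends for colored coins, which are forwarded along the history.
4. **Visible data.** A note reveals its account, value and stamp. Stamps that count transfers reveal the depth of the history, so private payments should use the current time.

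It remains open whether arbitrary merging with fixed-size witnesses is possible from uncloneable signatures and LWE, without obfuscation in the clerk.

## References

- [AGKZ20] R. Amos, M. Georgiou, A. Kiayias, M. Zhandry. One-shot signatures and applications to hybrid quantum/classical authentication. STOC 2020.
- [BCCT13] N. Bitansky, R. Canetti, A. Chiesa, E. Tromer. Recursive composition and bootstrapping for SNARKs and proof-carrying data. STOC 2013.
- [BFPS26] Z. Brakerski, M. Farber Brodsky, O. Paneth, T. Solomon. Mergeable SNARGs for trapdoor languages and their applications. ePrint 2026/678.
- [BS16] S. Ben-David, O. Sattath. Quantum tokens for digital signatures. arXiv:1609.09047.
- [CGY24] A. Çakan, V. Goyal, T. Yamakawa. Anonymous public-key quantum money and quantum voting. arXiv:2411.04482.
- [CJJ21] A. R. Choudhuri, A. Jain, Z. Jin. SNARGs for P from LWE. FOCS 2021.
- [CLTV15] R. Canetti, H. Lin, S. Tessaro, V. Vaikuntanathan. Obfuscation of probabilistic circuits and applications. TCC 2015.
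- [CP92] D. Chaum, T. P. Pedersen. Transferred cash grows in size. EUROCRYPT 1992.
- [CS20] A. Coladangelo, O. Sattath. A quantum money solution to the blockchain scalability problem. arXiv:2002.11998.
- [DJJ+25] P. Datta, A. Jain, Z. Jin, A. Korb, S. Mathialagan, A. Sahai. Incrementally verifiable computation for NP from standard assumptions. CRYPTO 2025.
- [Gen26] F. R. Genovese. Beyond cash: financial primitives from signature-capable quantum money. arXiv:2612.21078.
- [Hua26] A. Huang. A note on one-shot signatures. arXiv:2612.44298.
- [HW15] P. Hubáček, D. Wichs. On the communication complexity of secure function evaluation with long output. ITCS 2015.
- [LRRS26] J. Liu, J. Raizes, B. Roberts, O. Shmueli. Query-limited RAM programs and their applications. arXiv:2609.40194.
- [MES16] M. Möser, I. Eyal, E. G. Sirer. Bitcoin covenants. Financial Cryptography Workshops 2016.
- [PP22] O. Paneth, R. Pass. Incrementally verifiable computation via rate-1 batch arguments. FOCS 2022.
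- [Reg05] O. Regev. On lattices, learning with errors, random linear codes, and cryptography. STOC 2005.
- [Ros12] M. Rosenfeld. Overview of colored coins. 2012.
- [Sat22] O. Sattath. Quantum prudent contracts with applications to Bitcoin. arXiv:2204.12806.
- [Shm22] O. Shmueli. Semi-quantum tokenized signatures. CRYPTO 2022.
- [SW14] A. Sahai, B. Waters. How to use indistinguishability obfuscation: deniable encryption, and more. STOC 2014.
- [SZ25] O. Shmueli, M. Zhandry. On one-shot signatures, quantum vs classical binding, and obfuscating permutations. CRYPTO 2025.
- [Val08] P. Valiant. Incrementally verifiable computation or proofs of knowledge imply time/space efficiency. TCC 2008.

## A Hidden slots and invariants

Every reduction below has polynomial size and runs the experiment once, without rewinding. Each use of iO, of a PRF or of $G$ costs at most $2^{-E}$.

*Proof of Lemma 7.* Let $\alpha$ be the slot. For $0\le a\le2^\lambda$, hybrid $a$ has the slot on for notes with stamp below $a$, and off for the others. The first and last hybrids compute the same functions as the two games, so they are indistinguishable from them by iO.

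In hybrid $a+1$, the decryption key for stamp $a$ is never used. The rule is evaluated only at stamps at most $a$, and it decrypts only at smaller stamps. By hypothesis, neither the other slots nor the test use this key. We pass to hybrid $a$ as follows.

1. Puncture $K'$ at $a$ and hardwire the public key for stamp $a$. The function of the program is unchanged.
2. Generate this public key with fresh coins, by PRF security.
3. Replace it by a uniform key, by item 3 of Lemma 3.
4. If $a=0$, replace the ciphertexts in the top-ups by uniform strings, by item 4 of Lemma 3. If $a>0$, switch the arguments $z$ with stamp $a$ from on to off, one at a time and in lexicographic order. For each $z$:
   - puncture $K''$ and $K_\alpha$ at $z$, and hardwire the value of the slot;
   - encrypt with fresh coins, by PRF security;
   - replace the ciphertext by a uniform string, by item 4 of Lemma 3;
   - replace this string by $F_{K_\alpha}(z)$, by PRF security;
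   - restore the unpunctured keys, by iO.
5. The public key for stamp $a$ is now unused. Remove it and restore $K'$, by iO.

There are at most $2^D$ arguments, so adjacent hybrids differ by at most $2^{-7\lambda}+O(2^{D-E})$. The total over all $2^\lambda$ stamps is at most $\delta$. ∎

*Proof of Lemma 8.* Order the strings $y$ as integers, with the stamp as the most significant field. Let $P_Y$ be the program of the game, modified so that $\mathsf{Check}$ rejects every $y<Y$ that violates $I$. The modification also applies inside $\mathsf{Transact}$.

The program $P_0$ is equivalent to the original. With $P_{2^{|y|}}$, the event in the lemma is impossible. The event can be tested efficiently by running the obfuscated program and evaluating $I$. It remains to compare $P_Y$ with $P_{Y+1}$.

If $I(Y)$ holds, the two programs are equivalent. Suppose that $I(Y)$ fails. Then $\mathsf{Transact}$ never outputs a certificate for $Y$. Any accepted inputs of a transaction with that stamp have smaller stamps, so they precede $Y$ and satisfy $I$. Their outputs then satisfy $I$ by induction. If a top-up is about to certify $Y$, the event is already false and we may stop the game.

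Thus $F_K(Y)$ is needed only through the value $G(F_K(Y))$ in $\mathsf{Check}$. We make four changes.

1. Puncture $K$ at $Y$ and hardwire this value, by iO.
2. Replace it by $G$ of a uniform seed, by PRF security.
3. Replace it by a uniform string, by the security of $G$. This string lies outside the image of $G$ except with probability $2^{-|\pi|}\le2^{-E}$.
4. In that case $\mathsf{Check}$ always rejects $Y$, so the program is equivalent to $P_{Y+1}$. Switch to it by iO.

There are at most $2^D$ values of $Y$. The probability of the event is therefore $O(2^{D-E})=O(2^{-3D})$, which is at most $2^{-D}\delta$. ∎
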